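\documentclass[11pt]{article}
\usepackage{palatino}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\mN}{\mathsf{N}}
\newcommand{\mZ}{\mathsf{Z}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mQ}{\mathsf{Q}}
\newcommand{\mV}{\mathsf{V}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\CNS}{\mathcal{C}^{\mathrm{NS}}}
\newcommand{\RSato}{\mathcal{R}_{\mathrm{Sato}}}

\title{A Short Proof of the Capacity Region of the\\
Non-Signaling Assisted Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

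\begin{document}
\maketitle

\begin{abstract}
Yao and Jafar proved that Sato's region is the capacity region of the $K$-user
discrete memoryless broadcast channel when all parties share non-signaling (NS)
correlations. We give a short, self-contained proof of this theorem. For every
$K$ the coding scheme is a single formula: a product of $K$ typicality decoders,
centered at its mean, is added to the uniform distribution. The NS conditions
hold identically, and non-negativity is one inequality. No recursion over
subsets of users or inclusion--exclusion is needed.
\end{abstract}

\section{Introduction}

The capacity of a communication network can depend on what its nodes are allowed
to share in advance. A non-signaling (NS) resource is any shared box that is
useless for communication on its own. Such boxes can reproduce the statistics of
shared randomness and of shared entanglement, so the \emph{NS-assisted capacity}
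bounds what either of those can achieve.

For a point-to-point channel, NS assistance leaves the capacity unchanged
\cite{Matthews}. The broadcast channel (BC) with NS assistance was studied by
Fawzi and Ferm\'e \cite{FF}, and Yao and Jafar showed that its capacity can exceed
the classical one \cite{YJ_DoF}. They also showed that Sato's outer bound
\cite{Sato} remains valid for two users \cite{YJ_CSIT}, and then proved that this
bound is the exact NS-assisted capacity region for any number $K$ of users
\cite{YJ_BC}.

The hard direction is achievability, for which \cite{YJ_BC} uses the
`\emph{authentication solution}' of \cite{YJ_causal}. The box gives the
transmitter a random key to send over the channel, and releases a user's message
when that user presents a sequence jointly typical with the key. What the box
does for the other users must be arranged so that it is exactly non-signaling.
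In \cite{YJ_BC} this is done with $2^K-1$ families of recursively defined
weights, and most of the proof goes into constructing them and showing that they
come from a probability distribution.

Our contribution is a proof of the full theorem (Theorem~\ref{thm:main} in
Section~\ref{sec:results}) that keeps the key and the tests but needs none of
these weights. Let $\mG$ be the law of the decoded messages under the naive rule:
users who pass the test get their messages, and the others get independent
uniform guesses. This rule lets no receiver signal. Its only defect is that the
average $\overline{\mG}$ of $\mG$ over the key still depends on the messages. We
subtract that average and decode according to
\begin{align*}
  \text{uniform}+\frac{\mG-\overline{\mG}}{L}.
\end{align*}
This is non-signaling for every constant $L$. It is non-negative as soon as
$\overline{\mG}$ is at most $L$ times the uniform distribution, and then it
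succeeds at least $1/L$ times as often as the naive rule. One count of types
shows that Sato's inequalities allow $L\to1$.

\section{Preliminaries}

\subsection{Sets and probability}
All alphabets are finite and logarithms are to base $2$. We write
$[n]=\{1,\ldots,n\}$, $\mathbb{I}(\cdot)$ for an indicator, and $\cP(\cX)$ for
the compact set of probability mass functions (pmfs) on $\cX$. A superscript
$\otimes n$ denotes the $n$-fold product of a pmf or channel. For
$\cK\subseteq[K]$, a subscript $\cK$ on a tuple selects the coordinates in $\cK$.
For rates $R_k$ and message set sizes $M_k$, put
\begin{align*}
  R(\cK)\triangleq\sum_{k\in\cK}R_k,\qquad
  M(\cK)\triangleq\prod_{k\in\cK}M_k,\qquad M\triangleq M([K]),
\end{align*}
with $M(\emptyset)=1$.

\subsection{Information measures}
Entropy and mutual information under a joint pmf $\mQ$ are written $H_\mQ$ and
$I_\mQ$. The mutual information across a channel $\mV$ with input pmf $\mP$ is
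$I(\mP,\mV)$. These are continuous functions of their arguments. For pmfs
$\mu,\nu$ and an event $E$ with $\nu(E)>0$, the relative entropy satisfies
\begin{align}\label{eq:dp}
  D(\mu\Vert\nu)\ \geq\ \mu(E)\log\frac{1}{\nu(E)}-1 .
\end{align}
This is the data-processing inequality for the indicator of $E$, together with
the fact that a binary entropy is at most $1$.

\subsection{Types}
The joint type of $(x^n,u^n)\in\cX^n\times\mathcal{U}^n$ is the empirical pmf of
the pairs $(x_i,u_i)$. There are at most $(n+1)^{|\cX||\mathcal{U}|}$ joint types.
We use one standard estimate \cite[Ch.~2]{CK}: if $X^n\sim\mP^{\otimes n}$ and
$u^n$ is fixed, then
\begin{align}\label{eq:type}
  \Pr\big((X^n,u^n)\text{ has joint type }\mQ\big)\ \leq\ 2^{-nI_\mQ(X;U)} .
\end{align}
Indeed, whenever $(x^n,u^n)$ has joint type $\mQ$,
\begin{align*}
  \mP^{\otimes n}(x^n)=2^{-n(H_\mQ(X)+D(\mQ_X\Vert\mP))}\leq 2^{-nH_\mQ(X)}
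  =2^{-nI_\mQ(X;U)}\prod_{i=1}^n\mQ_{X|U}(x_i\mid u_i),
\end{align*}
and the last product sums to at most $1$ over $x^n$.

\section{Problem formulation}

\subsection{NS-assisted coding schemes}
We use the model of \cite{YJ_BC}. A $K$-user discrete memoryless BC is a channel
$\mN$ from $\cX$ to $\cY\triangleq\cY_1\times\cdots\times\cY_K$. Its marginal
channel to User $k$ is $\mN_k$. We abbreviate $y^n=(y_1^n,\ldots,y_K^n)$,
$w=(w_1,\ldots,w_K)$ and $\hw=(\hw_1,\ldots,\hw_K)$, where $w_k,\hw_k\in[M_k]$.

An $(M_1,\ldots,M_K,n)$ NS-assisted scheme is a conditional pmf
$\mZ(x^n,\hw\mid w,y^n)$. The transmitter enters $w$ and obtains $x^n$, and User
$k$ enters $y_k^n$ and obtains $\hw_k$. The NS conditions are
\begin{itemize}
  \item[\textit{C0}:] $\sum_{x^n}\mZ(x^n,\hw\mid w,y^n)$ does not depend on $w$;
  \item[\textit{Ck}:] $\sum_{\hw_k}\mZ(x^n,\hw\mid w,y^n)$ does not depend on
  $y_k^n$, for each $k\in[K]$.
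\end{itemize}
With independent uniform messages, $(W,X^n,Y^n,\hW)$ has the pmf
\begin{align}\label{eq:joint}
  \frac1M\,\mN^{\otimes n}(y^n\mid x^n)\,\mZ(x^n,\hw\mid w,y^n),
\end{align}
and the error probability of User $k$ is $P_{e,k}\triangleq\Pr(\hW_k\neq W_k)$.

\subsection{Achievable rate tuples and capacity region}
Call $R\in\mathbb{R}_{\geq0}^K$ achievable if some sequence of schemes, indexed by
$n$, has $P_{e,k}\to0$ and $\liminf_n\frac1n\log M_k\geq R_k$ for every $k$. The
closure of the set of achievable tuples is the capacity region $\CNS(\mN)$.

\section{Results}\label{sec:results}

\subsection{NS-assisted capacity region}
For $\emptyset\neq\cK\subseteq[K]$, let $\Gamma_\cK$ be the non-empty compact set
of channels from $\cX$ to $\prod_{k\in\cK}\cY_k$ whose marginal channels are
$(\mN_k)_{k\in\cK}$. For $\mP\in\cP(\cX)$, define
\begin{align}\label{eq:region}
  \cR(\mP)\triangleq\Big\{R\in\mathbb{R}_{\geq0}^K\colon\
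  R(\cK)\leq\min_{\mV\in\Gamma_\cK}I(\mP,\mV),\quad
  \forall\,\emptyset\neq\cK\subseteq[K]\Big\}.
\end{align}

\begin{theorem}[Yao and Jafar {\cite[Thm.~1]{YJ_BC}}]\label{thm:main}
For every $K$ and every $K$-user discrete memoryless broadcast channel $\mN$,
\begin{align*}
  \CNS(\mN)=\RSato(\mN)\triangleq\bigcup_{\mP\in\cP(\cX)}\cR(\mP).
\end{align*}
\end{theorem}

\noindent Section~\ref{sec:ach} proves achievability and Appendix~\ref{app:conv}
proves the converse. Neither relies on any earlier result about NS-assisted
coding.

\subsection{A key lemma}\label{sec:lemma}
Fix $\mP\in\cP(\cX)$, $R\in\cR(\mP)$ and $\delta>0$, and at blocklength $n$ take
\begin{align}\label{eq:Mk}
  M_k\triangleq\max\big\{1,\lfloor2^{n(R_k-2\delta)}\rfloor\big\},\qquad k\in[K].
\end{align}
For $\mQ\in\cP(\cX\times\cY)$, let
\begin{align*}
  \Delta_k(\mQ)\triangleq\max_{x,y_k}
  \big|\mQ_{XY_k}(x,y_k)-\mP(x)\mN_k(y_k\mid x)\big| .
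\end{align*}
Given $\epsilon>0$, User $k$ \emph{passes} on $(x^n,y^n)$ if the joint type $\mQ$
of $(x^n,y^n)$ has $\Delta_k(\mQ)\leq\epsilon$. Whether User $k$ passes depends
only on $(x^n,y_k^n)$. Let $\cS(x^n,y^n)$ be the set of users who pass. The only
quantity that we need to estimate is
\begin{align}\label{eq:L}
  L\triangleq\max_{y^n\in\cY^n}\ \sum_{x^n}\mP^{\otimes n}(x^n)\,
  M\big(\cS(x^n,y^n)\big)\ \geq\ 1 .
\end{align}

\begin{lemma}\label{lem:L}
There is an $\epsilon>0$ such that
$L\leq1+(n+1)^{|\cX||\cY|}\,2^{-n\delta}$ for all $n$.
\end{lemma}

\noindent The proof is in Appendix~\ref{app:L}. It compares two exponents. A joint
type $\mQ$ has probability at most $2^{-nI_\mQ(X;Y)}$, while Sato's inequality for
the users who pass keeps their total rate below $I_\mQ(X;Y)$.

\subsection{Comparison with earlier arguments}
The scheme of \cite{YJ_BC} is correct with probability exactly $1$ at each user
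who passes. Under that constraint, \cite[App.~B]{YJ_BC} solves recursively for the
probability that each subset of users is correct, finds the asymptotics of the
solution by induction, recovers a joint law by M\"obius inversion, and shows
through a cancellation argument that this law is non-negative for large $n$. We
give up a factor $1/L\to1$ in the success probability, and all four steps are
replaced by \eqref{eq:Z} and \eqref{eq:dom} below. The resulting scheme is valid
at every blocklength, and users of rate zero need no separate treatment.

Filling the slack in an inequality to obtain an exact NS condition is an old idea.
It appears in the point-to-point linear program of Matthews \cite{Matthews}, and
in the completion of two-party sub-non-signaling boxes by Ito \cite{Ito} and by
Lancien and Winter \cite{LW}, who note that such a completion can fail for three
parties. Closest in spirit is the scheme of Yao and Jafar for the multiple access
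channel \cite{YJ_MAC}, which normalizes a sub-distribution and sets aside
probability $1/n$ to absorb the corrections. What makes a one-step correction
possible here is that only \textit{C0} has to be repaired, and the repair
preserves \textit{C1}--\textit{CK} by linearity.

The remaining ingredients are adapted from earlier work. The key and the tests
come from \cite{YJ_causal,YJ_BC}. The proof of Lemma~\ref{lem:L} follows the type
counting sketched in \cite[Sec.~4.3]{YJ_BC} and a compactness argument like that of
\cite[Lemma~2]{YJ_BC}, with the count done once for all users together. The
converse combines the same-marginals argument \cite{Sato,YJ_DoF} with the
meta-converse \cite{PPV,Matthews}, as in \cite{YJ_CSIT,YJ_BC}. We use a product
reference distribution, which gives a single-letter bound directly.

\section{Achievability of Theorem~\ref{thm:main}}\label{sec:ach}
Keep the notation of Section~\ref{sec:lemma}, with $\epsilon$ given by
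Lemma~\ref{lem:L}.

\subsection{The scheme}
For each $k\in[K]$, define a pmf on $[M_k]$ by
\begin{align*}
  \mG_k(\hw_k\mid w_k,x^n,y_k^n)\triangleq
  \begin{cases}
    \mathbb{I}(\hw_k=w_k), & \text{if User $k$ passes},\\
    1/M_k, & \text{otherwise}.
  \end{cases}
\end{align*}
Form the product of these pmfs and its average over the key,
\begin{align*}
  \mG(\hw\mid w,x^n,y^n)&\triangleq\prod_{k=1}^K\mG_k(\hw_k\mid w_k,x^n,y_k^n),\\
  \overline{\mG}(\hw\mid w,y^n)&\triangleq
  \sum_{x^n}\mP^{\otimes n}(x^n)\,\mG(\hw\mid w,x^n,y^n).
\end{align*}
With the constant $L$ from \eqref{eq:L}, the scheme is
\begin{align}\label{eq:Z}
  \boxed{\ \mZ(x^n,\hw\mid w,y^n)\triangleq\mP^{\otimes n}(x^n)
  \left[\frac1M+
  \frac{\mG(\hw\mid w,x^n,y^n)-\overline{\mG}(\hw\mid w,y^n)}{L}\right].\ }
\end{align}

\subsection{Validity analysis}
\emph{Condition C0 and normalization.} On summing \eqref{eq:Z} over $x^n$, the
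terms $\mG$ and $\overline{\mG}$ cancel and leave $1/M$. This does not depend on
$w$, and its sum over $\hw$ is $1$.

\medskip\noindent
\emph{Condition Ck.} The input $y_k^n$ enters \eqref{eq:Z} only through the factor
$\mG_k$ inside $\mG$ and $\overline{\mG}$. Summing over $\hw_k$ replaces that
factor by $1$ in both places.

\medskip\noindent
\emph{Non-negativity.} Each user who fails contributes a factor $1/M_k$ to $\mG$,
and each user who passes contributes at most $1$. Hence
$\mG\leq M(\cS(x^n,y^n))/M$. Averaging over $x^n$ gives $\overline{\mG}\leq L/M$ by
\eqref{eq:L}, and therefore
\begin{align}\label{eq:dom}
  \mZ(x^n,\hw\mid w,y^n)\ \geq\
  \frac1L\,\mP^{\otimes n}(x^n)\,\mG(\hw\mid w,x^n,y^n)\ \geq\ 0 .
\end{align}

\subsection{Reliability analysis}
If every user passes, then $\mG(w\mid w,x^n,y^n)=1$. So \eqref{eq:joint} and
\eqref{eq:dom} give
\begin{align}\label{eq:success}
  \Pr(\hW=W)\ \geq\ \frac1L\sum_{x^n,y^n}\mP^{\otimes n}(x^n)\,
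  \mN^{\otimes n}(y^n\mid x^n)\,\mathbb{I}\big(\cS(x^n,y^n)=[K]\big).
\end{align}
The sum tends to $1$ by the law of large numbers, and $L\to1$ by
Lemma~\ref{lem:L}. Thus $P_{e,k}\to0$ for every $k$. By \eqref{eq:Mk}, the tuple
$(\max\{0,R_k-2\delta\})_{k\in[K]}$ is achievable. Letting $\delta\to0$ shows that
$R\in\CNS(\mN)$. \hfill$\square$

\begin{remark}[One-shot bound]
The validity of \eqref{eq:Z} and the bound \eqref{eq:success} use only that the
test of User $k$ depends on $(x^n,y_k^n)$ alone. Both hold for arbitrary message
set sizes, key distributions and tests of this form, and for channels with memory.
\end{remark}

\section{Conclusion}
Centering the naive decoder makes it non-signaling, and the only price is the
scalar $L$. Sato's inequalities enter the achievability proof at one point, where
they show that $L\to1$. The number of users has no effect on the form of the
scheme or on the length of its analysis.

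\appendix

\section{Proof of Lemma~\ref{lem:L}}\label{app:L}
Write $I_\mQ$ for $I_\mQ(X;Y_1,\ldots,Y_K)$.

\medskip\noindent
\emph{Choice of $\epsilon$.} Let $\emptyset\neq\cK\subseteq[K]$, and suppose that
$\Delta_k(\mQ)=0$ for all $k\in\cK$. Then $\mQ_X=\mP$. Set
$\mV(\cdot\mid x)=\mQ_{Y_\cK|X=x}$ when $\mP(x)>0$, and
$\mV(\cdot\mid x)=\prod_{k\in\cK}\mN_k(\cdot\mid x)$ otherwise. This channel is in
$\Gamma_\cK$, so $R\in\cR(\mP)$ gives
\begin{align*}
  I_\mQ\ \geq\ I_\mQ(X;Y_\cK)\ =\ I(\mP,\mV)\ \geq\ R(\cK).
\end{align*}
The continuous function $\max_{k\in\cK}\Delta_k$ therefore has no zero on the
compact (possibly empty) set $\{\mQ\colon I_\mQ\leq R(\cK)-\delta\}$, and so is
bounded away from zero there. Since there are finitely many $\cK$, one
$\epsilon>0$ ensures that, for all $\mQ$ and all non-empty $\cK$,
\begin{align}\label{eq:eps}
  \max_{k\in\cK}\Delta_k(\mQ)\leq\epsilon
  \quad\Longrightarrow\quad I_\mQ>R(\cK)-\delta .
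\end{align}

\noindent
\emph{Counting.} Let $(x^n,y^n)$ have joint type $\mQ$, and put
$\cS=\cS(x^n,y^n)$. By \eqref{eq:Mk}, every $M_k$ is at most $2^{nR_k}$, and any
$M_k>1$ is at most $2^{n(R_k-2\delta)}$. So if $M(\cS)>1$, then
$M(\cS)\leq2^{n(R(\cS)-2\delta)}\leq2^{n(I_\mQ-\delta)}$, by \eqref{eq:eps} with
$\cK=\cS$. In all cases,
\begin{align*}
  M(\cS)\leq1+2^{n(I_\mQ-\delta)} .
\end{align*}
Fix $y^n$, group the sequences $x^n$ by their joint type with $y^n$, and apply
\eqref{eq:type} with $u^n=y^n$:
\begin{align*}
  \sum_{x^n}\mP^{\otimes n}(x^n)\,M\big(\cS(x^n,y^n)\big)
  \ \leq\ 1+\sum_{\mQ}2^{-nI_\mQ}\,2^{n(I_\mQ-\delta)}
  \ \leq\ 1+(n+1)^{|\cX||\cY|}\,2^{-n\delta}.
  \tag*{$\square$}
\end{align*}

\section{Proof of Theorem~\ref{thm:main}: Converse}\label{app:conv}
Let $\mZ$ be any $(M_1,\ldots,M_K,n)$ scheme. For $\cK\subseteq[K]$, let
$\mZ_\cK(x^n,\hw_\cK\mid w,y_\cK^n)$ be the sum of $\mZ$ over all $\hw_k$ with
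$k\notin\cK$. It does not depend on any $y_k^n$ with $k\notin\cK$, as one sees by
summing over $\hw_k$ first and using \textit{Ck}. In particular, $X^n$ has the pmf
$\frac1M\sum_w\mZ_\emptyset(x^n\mid w)$. Let
$\mP_n\triangleq\frac1n\sum_{i=1}^n\mP_{X_i}$ be the average of its marginals,
which is determined by $\mZ$ alone.

Fix $\emptyset\neq\cK\subseteq[K]$ and $\mV\in\Gamma_\cK$, and let $q$ be the
output pmf of $\mV$ for the input $\mP_n$. For any channel
$\mT(y_\cK^n\mid x^n)$, the expression
\begin{align}\label{eq:muT}
  \frac1M\,\mT(y_\cK^n\mid x^n)\,\mZ_\cK(x^n,\hw_\cK\mid w,y_\cK^n)
\end{align}
is a pmf on $(W,X^n,Y_\cK^n,\hW_\cK)$, since its sum over $\hw_\cK$ is
$\frac1M\mZ_\emptyset(x^n\mid w)\mT(y_\cK^n\mid x^n)$. Call it $\mu$ when
$\mT=\mV^{\otimes n}$, and $\nu$ when $\mT=q^{\otimes n}$, which ignores the
input. Let $E$ be the event $\{\hW_\cK=W_\cK\}$. We bound or compute the three
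terms in \eqref{eq:dp}.
\begin{enumerate}
  \item For $k\in\cK$, summing out the other users' outputs and then their inputs
  shows that $(W,X^n,Y_k^n,\hW_k)$ has the pmf
  $\frac1M\mN_k^{\otimes n}\mZ_{\{k\}}$, both under $\mu$ and under
  \eqref{eq:joint}. By the union bound, $\mu(E)\geq1-\sum_{k}P_{e,k}$.
  \item Under $\nu$, summing \eqref{eq:muT} over $x^n$ leaves a function that does
  not depend on $w$, by \textit{C0}. So $W$ is uniform and independent of
  $\hW_\cK$, and $\nu(E)=1/M(\cK)$.
  \item The factor $\mZ_\cK$ cancels in the ratio $\mu/\nu$. Under $\mu$, the pair
  $(X_i,Y_{\cK,i})$ has the pmf $\mP_{X_i}\mV$. Hence
  \begin{align*}
    D(\mu\Vert\nu)=\sum_{i=1}^n\mathbb{E}_\mu\!\left[
    \log\frac{\mV(Y_{\cK,i}\mid X_i)}{q(Y_{\cK,i})}\right]=n\,I(\mP_n,\mV).
  \end{align*}
\end{enumerate}
Inequality \eqref{eq:dp} now gives
\begin{align}\label{eq:conv}
  \Big(1-\sum_{k=1}^KP_{e,k}\Big)\frac{\log M(\cK)}{n}-\frac1n
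  \ \leq\ I(\mP_n,\mV).
\end{align}

Given a sequence of schemes achieving $R$, pass to a subsequence along which
$\mP_n$ converges to some $\mP$. This choice does not involve $\cK$ or $\mV$. By
\eqref{eq:conv} and continuity, $R(\cK)\leq I(\mP,\mV)$ for all non-empty $\cK$ and
all $\mV\in\Gamma_\cK$. That is, $R\in\cR(\mP)$.

Finally, $\RSato(\mN)$ is closed. If $R^{(m)}\in\cR(\mP^{(m)})$ and $R^{(m)}\to R$,
then along a subsequence $\mP^{(m)}\to\mP$, and each inequality
$R^{(m)}(\cK)\leq I(\mP^{(m)},\mV)$ passes to the limit. Therefore
$\CNS(\mN)\subseteq\RSato(\mN)$. \hfill$\square$

\end{document}
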